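\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\s}{\dot{s}}
\title{Spherical twisted conjugacy classes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic, and let $\theta$ be any automorphism of $G$. We characterize the spherical $\theta$-twisted conjugacy classes by the Bruhat cells they meet, and we prove Lu's dimension formula in this generality. Triality is included. If $\theta$ has order at most $2$ on the Dynkin diagram, the criterion says that only twisted involutions occur. In this case we also determine which cells a spherical class meets, and the dimension of each intersection. Finally, we extend the dimension formula to a formula for the complexity and rank of an arbitrary twisted class. No case-by-case analysis is used.
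\end{abstract}

\section{Introduction}

An automorphism $\theta$ of a connected reductive group $G$ defines an action $g*x=gx\theta(g)^{-1}$ of $G$ on itself, whose orbits are the $\theta$-twisted conjugacy classes. They include ordinary conjugacy classes, symmetric spaces, and classes in disconnected groups. A class is {\em spherical} if a Borel subgroup $B$ has a dense orbit in it. For symmetric spaces, the Bruhat decomposition relates the $B$-orbits to the {\em twisted involutions}, the elements $w$ of the Weyl group $W$ with $w\theta(w)=1$ (\cite{Sp,RS}). Two descriptions of spherical classes have grown out of this relation.

The first is numerical. Let $Bw_CB$ be the cell that meets a class $C$ densely. Then $C$ is spherical if and only if $\dim C=\ell(w_C)+\rk(1-w_C\theta)$. For $\theta=1$ this is due to Cantarini, Carnovale and Costantini \cite{CCC} over $\mathbb C$, and to Carnovale \cite{C1} in good odd characteristic. Lu \cite{Lu} proved it for every $\theta$ in characteristic zero.

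The second says that $C$ is spherical if and only if it meets only cells of twisted involutions. Carnovale proved this in zero or good odd characteristic, for $\theta=1$ in \cite{C1,C2}, and for a diagram involution of a simple group in \cite{C3}. The last paper also derives the dimension formula under the same assumptions, and it shows that the criterion is false for triality. For $\theta=1$, the remaining characteristics were treated by Costantini \cite{Co1,Co2}, who classified the spherical classes type by type. For outer automorphisms we know of no general result in bad or even characteristic, and of no criterion by cells that covers triality.

We remove all these restrictions. From now on $G$ is connected reductive over an algebraically closed field of arbitrary characteristic, $\theta$ preserves $B$ and a maximal torus $T\subset B$, and $C$ is a $\theta$-twisted conjugacy class. Every automorphism is brought to this form by a right translation of $G$ (\cite[Remark 1.2]{Lu}).

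\medskip

\noindent{\bf Theorem A} {\em Assume that $\theta^2$ acts trivially on the Dynkin diagram. Then $C$ is spherical if and only if $C\subset\bigcup_{w\theta(w)=1}BwB$.}

\medskip

For general $\theta$, twisted involutions have to be replaced by a larger set. We call $w$ {\em balanced} if, for every simple root $\alpha$ in the image of $1-w\theta$, the roots $w\theta\alpha$ and $(w\theta)^{-1}\alpha$ have the same sign.

\medskip

\noindent{\bf Theorem B} {\em For arbitrary $\theta$, the following are equivalent:
\begin{enumerate}
\item $C$ is spherical;
\item $C$ meets only cells $BwB$ with $w$ balanced;
\item $\dim C=\ell(w_C)+\rk(1-w_C\theta)$.
\end{enumerate}}

For $\theta=1$, only the proof of these two theorems is new. Theorem A can be made exact.

\medskip

\noindent{\bf Theorem C} {\em Let $\theta$ be as in Theorem A and let $C$ be spherical. Then $C$ meets $BwB$ if and only if $w$ is a twisted involution and $yw\theta(y)^{-1}\leq w_C$ for all $y\in W$. In this case $C\cap BwB$ has pure dimension $\frac12(\dim C+\ell(w)+\rk(1-w\theta))$.}

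\medskip

The cells met by a spherical class of $SL_n$ were found in \cite{CLT}, and related results for $\theta=1$ are in \cite{CC,C4}.

Our last result concerns all classes. The {\em complexity} of $C$ is the least codimension of a $B$-orbit in $C$. The {\em rank} of $C$ is the difference between the largest dimensions of a $B$-orbit and of an orbit of the unipotent radical of $B$. For nilpotent orbits in characteristic zero these invariants were computed by Panyushev \cite{Pa}.

\medskip

\noindent{\bf Theorem D} {\em Let $\theta$ and $C$ be arbitrary. Let $E_C$ be spanned by the image of $1-w_C\theta$ and by the simple roots $\alpha$ such that $C$ meets $Bs_\alpha w_CB$. Then $C$ has rank $\dim E_C$ and complexity $\dim C-\ell(w_C)-\dim E_C$.}

\medskip

Sections \ref{notation} and \ref{twisted} fix the notation and describe how a minimal parabolic subgroup moves an element between cells. Theorem B is proved in Section \ref{spherical}. The proofs in \cite{C2,C3} produce the dense orbit through a study of representatives. We bound $\dim C$ from above instead: we descend from the dense cell to $B$, and there we apply Steinberg's inequality for the variety of fixed Borel subgroups. Theorems A, C and D are proved in Sections \ref{involutive}, \ref{intersections} and \ref{dimension}.

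\section{Notation}\label{notation}

The base field is $k$, and $B=TU$ with $U$ unipotent. We write $\Phi\supset\Phi^+\supset\Delta$ for the roots, positive roots and simple roots, $X_\alpha$ for the root subgroups, $\leq$ for the Bruhat order and $w_0$ for the longest element of $W$. A subset $J\subset\Delta$ determines a root system $\Phi_J$, a group $W_J$ with longest element $w_J$, a standard parabolic subgroup $P_J=L_JP_J^u$, and $U_J=U\cap L_J$. For $\alpha\in\Delta$ we put $G_\alpha=\langle X_\alpha,X_{-\alpha}\rangle$. The elements $x_{\pm\alpha}(\xi)$, $\alpha^\vee(\xi)$ and $\s_\alpha$ are the images of the usual matrices under a fixed homomorphism $SL_2\to G_\alpha$.

We identify $x\in G$ with $x\theta$ in the coset $D=G\theta$ of the semidirect product of $G$ with the infinite cyclic group generated by $\theta$. Twisted classes then become $G$-conjugacy classes in $D$. The centralizer of $g\in D$ in a subgroup $H\subset G$ is denoted by $H_g$.

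Similarly we identify $w\in W$ with $\sigma=w\theta\in W\theta$, carrying over the length and the order, and we put $B\sigma B=BwB\theta$. A {\em lift} of $\sigma$ is an element of $N(T)\theta$ above it. If $g\in B\sigma B$, we call $\sigma$ the {\em position} of $g$. There is then a unique lift $n=\pi(g)$ with $g\in UnU$, and $g$ is $U$-conjugate to an element of $nU$. For a class $C\subset D$ we put
$$C_\sigma=C\cap B\sigma B,\qquad d(\sigma)=\dim C_\sigma,\qquad W_C=\{\sigma\in W\theta~|~C_\sigma\neq\emptyset\},$$
with $\dim\emptyset=-\infty$. The greatest element of $W_C$ is $\sigma_C=w_C\theta$, and $C_{\sigma_C}$ is open and dense in $C$.

Each $\sigma\in W\theta$ acts on $V=X^*(T)\otimes\mathbb R$, and we put
$$h(\sigma)=\ell(\sigma)+\rk(1-\sigma).$$
We have $V=V_\Phi\oplus V^W$, where $V_\Phi$ is spanned by the roots. We fix an inner product on $V_\Phi$ invariant under $W$ and $\theta$. A root lies in $\im(1-\sigma)$ if and only if it is orthogonal to the fixed space $V_\Phi^\sigma$. The images of $1-\sigma$ and $1-s_\alpha\sigma$ agree modulo $\alpha$, and their dimensions have different parity, as the determinant on $V_\Phi$ shows. Hence exactly one of them contains $\alpha$, and
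\begin{equation}\label{rank}
\rk(1-s_\alpha\sigma)=\begin{cases}\rk(1-\sigma)-1&\mbox{if }\alpha\in\im(1-\sigma),\\ \rk(1-\sigma)+1&\mbox{otherwise.}\end{cases}
\end{equation}

We shall use two published theorems, both valid in all characteristics. A spherical $G$-variety has finitely many $B$-orbits (\cite{Kn}). Every automorphism of a connected reductive group stabilizes a Borel subgroup (\cite[Theorem 7.2]{St1}).

\section{Twisted conjugacy classes}\label{twisted}

For $\alpha\in\Delta$ we have $\sigma s_\alpha<\sigma$ if and only if $\sigma\alpha<0$, and $s_\alpha\sigma<\sigma$ if and only if $\sigma^{-1}\alpha<0$.

\begin{definition}
Let $\sigma\in W\theta$. A simple root $\alpha$ is {\em imaginary} if $\sigma\alpha=\alpha$. It is {\em one-sided} if $\sigma\alpha$ and $\sigma^{-1}\alpha$ have opposite signs, and it is a {\em descent} if both are negative. A descent is {\em real} if $\sigma\alpha=-\alpha$, and {\em complex} otherwise. We call $\sigma$ {\em balanced} if no one-sided root lies in $\im(1-\sigma)$.
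\end{definition}

The first lemma is known; see \cite[Theorem 5]{CCC} and \cite[Lemma 2.1]{Lu}.

\begin{lemma}\label{orbit}
Let $n$ be a lift of $\sigma$ and let $g\in nU$. Then $B_g\subset T^\sigma(U\cap nUn^{-1})$. In particular, every $B$-orbit in $B\sigma B$ has dimension at least $h(\sigma)$.
\end{lemma}
\pf We have $B_g\subset B\cap gBg^{-1}=T(U\cap nUn^{-1})$. If $b\in B_g$ has component $t$ in $T$, then $n=\pi(bgb^{-1})=tnt^{-1}$. The groups $T^\sigma$ and $U\cap nUn^{-1}$ have codimension $\rk(1-\sigma)$ in $T$ and $\ell(\sigma)$ in $U$.\qed

Fix $\alpha\in\Delta$ and write $s=s_\alpha$ and $P=P_\alpha$. Let $g\in D$ have position $\sigma$. For $z=pB\in P/B\cong\mathbb P^1$, the position of $p^{-1}gp$ depends only on $z$, and we denote it by $\sigma(z)$. We refer to $P/B$, together with this function, as the {\em $\alpha$-line} of $g$. The next lemma is a form of the reduction method of Deligne and Lusztig \cite{DL}; compare \cite{RS,Kn}.

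\begin{lemma}\label{line}
Let $\tau$ be the shortest element of $\{\sigma,s\sigma,\sigma s,s\sigma s\}$.
\begin{enumerate}
\item[(a)] Suppose $\tau\alpha=\alpha$, and let $n$ be a lift of $\tau$. Then $g\in P^umP^u$ with $m\in L_\alpha n$. We have $\sigma(z)=\tau$ if $z$ is fixed by the automorphism of $P/B=L_\alpha/(B\cap L_\alpha)$ induced by $m$, and $\sigma(z)=s\tau$ otherwise.
\item[(b)] Suppose $\tau\alpha\neq\alpha$. There are $a,b\in P/B$ such that $\sigma(z)=s^i\tau s^j$ with $i,j\in\{0,1\}$, where $i=0$ exactly when $z=a$, and $j=0$ exactly when $z=b$.
\end{enumerate}
In case (a), $\alpha$ is imaginary for $\tau$ and real for $s\tau=\tau s$. In case (b), $\alpha$ is one-sided for $s\tau$ and $\tau s$, and it is a complex descent for $s\tau s$.
\end{lemma}
\pf In case (a), $n$ normalizes $L_\alpha$ and $B\cap L_\alpha$, so $PnP=P^uL_\alpha nP^u$. For $p\in L_\alpha$, the elements $p^{-1}gp$ and $p^{-1}mp$ have the same position. It equals $\tau$ precisely when $p^{-1}mp$ normalizes $B\cap L_\alpha$.

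In case (b) we have $\ell(s\tau s)=\ell(\tau)+2$, so $Bs^iB\cdot B\tau B\cdot Bs^jB=Bs^i\tau s^jB$. Write $g=p_1np_2$, with $p_1,p_2\in P$ and $n$ a lift of $\tau$. Then $a=p_1B$ and $b=p_2^{-1}B$ have the required property.\qed

\begin{corollary}\label{steps}
Let $\sigma\in W_C$.
\begin{enumerate}
\item If $\alpha$ is a real descent, then $d(\sigma)\leq d(s\sigma)+1$.
\item If $\alpha$ is a complex descent, then $d(\sigma)\leq\max\{d(s\sigma s),d(s\sigma)\}+1$.
\item If $\alpha$ is one-sided, then $d(s\sigma s)=d(\sigma)$ and $\ell(s\sigma s)=\ell(\sigma)$.
\end{enumerate}
\end{corollary}
\pf For a $B$-stable subvariety $X$ we have $\dim P\cdot X\leq\dim X+1$. In the first case $C_\sigma\subset P\cdot C_{s\sigma}$, because an automorphism of $\mathbb P^1$ has a fixed point. In the second case, the point $z=a$ shows that $C_\sigma\subset P\cdot(C_{s\sigma s}\cup C_{s\sigma})$. In the third case, a line containing one of the positions $\sigma$, $s\sigma s$ contains each of them exactly once. Hence $P\times^BC_\sigma$ and $P\times^BC_{s\sigma s}$ map bijectively onto the same set.\qed

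The shape of $\sigma_C$ given by the next lemma is also in \cite[Section 3]{Lu}.

\begin{lemma}\label{top}
Suppose that every simple root is imaginary or a descent for $\sigma$, and let $J$ be the set of imaginary ones. Then $\sigma$ and $\sigma^{-1}$ map $\Phi^+\setminus\Phi_J$ to $-(\Phi^+\setminus\Phi_J)$. Hence $\sigma=w_Jw_0\theta$, and $\sigma^2$ preserves $\Phi^+$. The hypothesis holds for $\sigma=\sigma_C$.
\end{lemma}
\pf The map $\sigma$ fixes $\Phi_J$ pointwise, so it sends every simple root outside $J$ to a negative root outside $\Phi_J$. For $\beta\in\Phi^+\setminus\Phi_J$, the coordinates of $\sigma\beta$ on $\Delta\setminus J$ are therefore non-positive and not all zero. The same holds for $\sigma^{-1}$, and the first assertions follow.

If $\alpha$ were neither imaginary nor a descent for $\sigma_C$, then Lemma \ref{line}(b) would give an element $s\tau s>\sigma_C$ of $W_C$.\qed

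\section{Spherical twisted conjugacy classes}\label{spherical}

We first show that an unbalanced position produces infinitely many orbits.

\begin{proposition}\label{necessary}
If $C$ is spherical, then every element of $W_C$ is balanced.
\end{proposition}
\pf Let $g\in C_\sigma$, and suppose that $\alpha\in\im(1-\sigma)$ is one-sided. On the $\alpha$-line of $g$ we have $a\neq b$, and one of these two points is the base point $B$. The group $P_g$ preserves the function $\sigma(z)$, so it fixes $a$ and $b$. In particular $P_g=B_g$.

An element of $B$ with component $t\in T$ acts on the affine line $P/B\setminus\{B\}$ by an affine map with linear part $\alpha(t)$. The elements of $B_g$ have a common fixed point on this line, and their components lie in $T^\sigma$ by Lemma \ref{orbit}. Since $\alpha\in\im(1-\sigma)$, the group $\alpha(T^\sigma)$ is finite. So $P_g$ acts on $P/B$ through a finite group, and it has infinitely many orbits there. These correspond to the $B$-orbits in $P\cdot g\subset C$. Hence $C$ is not spherical.\qed

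The converse needs two lemmas. The first is Steinberg's inequality (\cite{St2}; see \cite[Chapter II]{Spa} for disconnected groups). We give the proof in our setting.

\begin{lemma}\label{base}
For every class $C$ we have $2d(\theta)\leq\dim C+h(\theta)$.
\end{lemma}
\pf We may assume that $C$ meets $B\theta$. Let $\Omega$ be the set of $t\in T$ such that $C$ meets $tU\theta$.

Let $\chi$ be a $\theta$-fixed dominant character. The simple module of highest weight $\chi$ is isomorphic to its twist by $\theta$. So it has a linear automorphism $\vartheta$ that fixes a highest weight vector and satisfies $\vartheta x\vartheta^{-1}=\theta(x)$ for $x\in G$. The operators $x\vartheta$ with $x\theta\in C$ are all conjugate, and $\chi(t)$ is an eigenvalue of $x\vartheta$ when $x\in tU$. Thus $\chi(\Omega)$ is finite. These characters span $V^\theta$, since we can add to any fixed character a large multiple of the sum of the positive roots. Hence $\dim\Omega\leq\rk(1-\theta)=h(\theta)$.

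Put $\nu=|\Phi^+|$, and let $e$ be the dimension of the variety of Borel subgroups normalized by a given element of $C$. Counting in two ways the pairs $(g,B_1)$ with $g\in C$ normalizing $B_1$, we get $\dim C+e=\nu+d(\theta)$. So the variety $Z$ of triples $(g,B_1,B_2)$, with $g\in C$ normalizing both Borel subgroups, has dimension
$$\dim C+2e=2\nu+2d(\theta)-\dim C.$$
On the other hand, for $y\in W$ the $G$-orbit of the pair $(B,yBy^{-1})$ has dimension $\nu+\ell(y)$. The fibre of $Z$ over this pair maps to $\Omega$, and each fibre of this map lies in a coset of $U\cap yUy^{-1}$, a group of dimension $\nu-\ell(y)$. Therefore $\dim Z\leq2\nu+h(\theta)$.\qed

The second lemma is a variant of the theorem of Geck and Pfeiffer \cite{GP} on cyclic shifts. Its proof is a discrete version of the flow argument of He and Nie \cite{HN}.

\begin{lemma}\label{shift}
Let ${\cal S}\subset W\theta$ be a non-empty set of balanced elements, all of the same length $l>0$. Assume that $s_\alpha\sigma s_\alpha\in{\cal S}$ whenever $\sigma\in{\cal S}$ and $\alpha$ is one-sided for $\sigma$. Then some element of ${\cal S}$ has a descent.
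\end{lemma}
\pf Suppose not, and fix $\sigma\in{\cal S}$. Let $A\subset V_\Phi$ be the closed dominant chamber, and put
$$Y=\{y\in W~|~y^{-1}\sigma y\in{\cal S}\},\qquad F=\bigcup_{y\in Y}yA.$$
Let $y\in Y$ and let $y^{-1}\sigma y=s_1\cdots s_l\theta$ be any reduced expression. We claim that $ys_1\cdots s_j\in Y$ for all $j$. If this holds for some $j<l$, then $s_{j+1}\cdots s_l\theta s_1\cdots s_j$ lies in ${\cal S}$, and left multiplication by $s_{j+1}$ shortens it. The corresponding root is not a descent, so it is one-sided. This gives the claim for $j+1$.

A segment from a point of $A$ to a point of $y^{-1}\sigma yA$ is covered by the chambers $s_1\cdots s_jA$, as $j$ and the reduced expression vary. Indeed, a generic segment follows a minimal gallery, and the general case is a limit of generic ones. It follows that the closed set $F$ is stable under $(1+\sigma)/2$.

The powers of $(1+\sigma)/2$ converge to the orthogonal projection onto $V_\Phi^\sigma$. So $F$ contains the projection of $A$, which has non-empty interior in $V_\Phi^\sigma$. Choose $v\in F\cap V_\Phi^\sigma$ such that every root orthogonal to $v$ is orthogonal to $V_\Phi^\sigma$. After replacing $\sigma$ by $y^{-1}\sigma y$ and $v$ by $y^{-1}v$ for a suitable $y\in Y$, we may assume $v\in A$.

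Since $l>0$, there is $\alpha\in\Delta$ with $\sigma\alpha<0$. Then $0\leq(\alpha,v)=(\sigma\alpha,v)\leq0$, so $\alpha\in\im(1-\sigma)$. As $\sigma$ is balanced, $\alpha$ is a descent, a contradiction.\qed

\begin{proposition}\label{bound}
If every element of $W_C$ is balanced, then
$$2d(\sigma)\leq\dim C+h(\sigma)\qquad\mbox{for all }\sigma\in W_C.$$
\end{proposition}
\pf We use induction on $\ell(\sigma)$, starting from Lemma \ref{base}. Let $\ell(\sigma)>0$, and let ${\cal S}$ be the set of elements of $W_C$ with the same values of $\ell$, $d$ and $h$ as $\sigma$. By Corollary \ref{steps}(3), Lemma \ref{shift} applies to ${\cal S}$. So we may assume that $\sigma$ has a descent $\alpha$.

By Corollary \ref{steps}, there is $\sigma'\in W_C$, shorter than $\sigma$, with $d(\sigma)\leq d(\sigma')+1$. It is enough to check that $h(\sigma')=h(\sigma)-2$. There are three possibilities.
\begin{itemize}
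\item The root $\alpha$ is real and $\sigma'=s\sigma$. Then $\alpha\in\im(1-\sigma)$, and \eqref{rank} applies.
\item The root $\alpha$ is complex and $\sigma'=s\sigma s$. Then the length drops by $2$ and the rank is unchanged.
\item The root $\alpha$ is complex and $\sigma'=s\sigma$. Then $\alpha$ is one-sided for $\sigma'$, which is balanced, so $\alpha\notin\im(1-\sigma')$. By \eqref{rank}, the length and the rank both drop by $1$.\qed
\end{itemize}

We can now prove Theorem B.

\begin{theorem}\label{main}
The following are equivalent: (1) $C$ is spherical; (2) every element of $W_C$ is balanced; (3) $\dim C=h(\sigma_C)$.
\end{theorem}
\pf Proposition \ref{necessary} shows that (1) implies (2). Assume (2). Since $d(\sigma_C)=\dim C$, Proposition \ref{bound} gives $\dim C\leq h(\sigma_C)$, and Lemma \ref{orbit} gives the opposite inequality. If (3) holds, then a $B$-orbit in $C_{\sigma_C}$ is dense by Lemma \ref{orbit}.\qed

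\begin{remark}{\rm For triality, the class of $\theta$ is spherical but meets cells that do not belong to twisted involutions (\cite{C3}). Theorem \ref{main} says that all these cells are balanced.

For a simpler example with $\theta$ of higher order, let $\theta$ permute cyclically the factors of $SL_2^m$, with $m\geq2$, and let $C$ be the class of $\theta$. Cells are indexed by subsets $I\subset\mathbb Z/m$, and $C$ meets those with $|I|\neq1$. The unbalanced cells are those with $|I|$ odd and $|I|<m$. So $C$ is spherical exactly when $m\leq3$. This agrees with the fact that $SL_2$ has a dense orbit on $(\mathbb P^1)^m$ exactly when $m\leq3$.}
\end{remark}

\section{Involutive twisted conjugacy classes}\label{involutive}

In this section and the next, $\theta^2$ acts trivially on $\Phi$. We call $\sigma=w\theta$ an {\em involution} if $\sigma^2$ acts trivially on $\Phi$, that is, if $w\theta(w)=1$. Following \cite{C3}, we call $C$ {\em involutive} if $W_C$ consists of involutions. The next statement is Theorem A.

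\begin{theorem}\label{inv}
The class $C$ is spherical if and only if it is involutive.
\end{theorem}
\pf An involution has no one-sided roots, so it is balanced. Hence an involutive class is spherical by Theorem \ref{main}.

Suppose that $C$ is not involutive, and let $\sigma\in W_C$ be a non-involution of maximal length. Some simple root $\alpha$ is neither imaginary nor a descent for $\sigma$. Otherwise, by Lemma \ref{top}, $\sigma^2$ would act as an element of $W$ preserving $\Phi^+$, hence trivially.

So we are in case (b) of Lemma \ref{line}, and $\sigma^+=s\tau s$ is an element of $W_C$ longer than $\sigma$. Thus $\sigma^+$ and its conjugate $\tau$ are involutions. It follows that $\sigma$ is $s\sigma^+$ or $\sigma^+s$, and $\alpha$ is one-sided for $\sigma$.

The roots in $\im(1-\sigma^+)$ are those negated by the involution $\sigma^+$, and $\alpha$ is not among them. By \eqref{rank}, $\alpha$ lies in $\im(1-s\sigma^+)$. Conjugating by $s$, we see that it also lies in $\im(1-\sigma^+s)$. Hence $\sigma$ is not balanced, and $C$ is not spherical.\qed

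\section{The intersections $C\cap BwB$}\label{intersections}

Let $C$ be spherical. By Theorem \ref{inv}, no element of $W_C$ has a one-sided root. So $a=b$ whenever Lemma \ref{line}(b) applies to an element of $C$, and then both $\tau$ and $s\tau s$ lie in $W_C$. In case (a) we have $s\sigma s=\sigma$. Consequently $W_C$ is stable under conjugation by $W$. The following two propositions give Theorem C.

\begin{proposition}
The set $W_C$ consists of the involutions all of whose $W$-conjugates are $\leq\sigma_C$.
\end{proposition}
\pf We have just seen that the elements of $W_C$ have this property. Conversely, let $\sigma$ have it. Since $W_C$ is stable under conjugation, we may assume that $\sigma$ has maximal length in its conjugacy class. Then every simple root is imaginary or a descent for $\sigma$.

By Lemma \ref{top}, $\sigma=w_Jw_0\theta$ and $\sigma_C=w_\Pi w_0\theta$, where $J$ and $\Pi$ are the respective sets of imaginary roots. The inequality $\sigma\leq\sigma_C$ gives $w_\Pi\leq w_J$. So $\Pi\subset J$ and $\sigma_C\in W_J\sigma$.

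A lift $n$ of $\sigma$ normalizes $L_J$ and $B\cap L_J$. Therefore $C$ contains an element $g\in P_J^umP_J^u$ with $m\in L_Jn$. By Steinberg's theorem, $m$ normalizes a Borel subgroup of $L_J$. So $x^{-1}mx\in(B\cap L_J)n$ for some $x\in L_J$, and $x^{-1}gx\in B\sigma B$.\qed

\begin{proposition}
For $\sigma\in W_C$, every irreducible component $X$ of $C_\sigma$ has dimension $\frac12(\dim C+h(\sigma))$.
\end{proposition}
\pf We use descending induction on $\ell(\sigma)$, and we take closures in $C$. If $\overline X$ is stable under every $P_\alpha$, then $\overline X=C$ and Theorem \ref{main} applies.

Otherwise choose $\alpha$ with $P_\alpha\cdot\overline X\neq\overline X$. The generic position $\sigma^+$ on the irreducible variety $P_\alpha\cdot\overline X$ lies in $\{\sigma,s\sigma,\sigma s,s\sigma s\}$. It is strictly greater than $\sigma$, because $X$ is a component of $C_\sigma$. Both $\sigma$ and $\sigma^+$ are involutions, so in the notation of Lemma \ref{line} we have $\sigma=\tau$, and $\sigma^+=s\tau$ in case (a), $\sigma^+=s\tau s$ in case (b). In both cases $h(\sigma^+)=h(\sigma)+2$, and no involution lies strictly between $\sigma$ and $\sigma^+$ in the Bruhat order.

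Let $X'$ be the closure of a component of $C_{\sigma^+}$ such that $P_\alpha\cdot\overline X\subset X'$. The cell $B\sigma^+B$ is an affine variety, so the inclusion of $X'\cap B\sigma^+B$ in $X'$ is an affine open immersion. Its complement therefore has pure codimension one. Let $X''$ be a component of this complement containing $X$. The generic position on $X''$ is an involution $\rho$ with $\sigma\leq\rho<\sigma^+$, so $\rho=\sigma$ and $X''=\overline X$. Hence $\dim X=\dim X'-1$, and the induction hypothesis gives the result.\qed

\section{The dimension formula for arbitrary classes}\label{dimension}

Now $\theta$ and $C$ are arbitrary again. We shall compute the centralizer in $B$ of a generic element of $C$. For spherical classes, see \cite[Lemma 2.2]{Lu} and \cite{C3}. We begin with a more precise description of the lines.

\begin{lemma}\label{explicit}
Let $\alpha$ be a descent of $\rho\in W\theta$, let $n$ be a lift of $\rho$, and let $g=nx_\alpha(c)u$ with $u\in P_\alpha^u$. Put $g_\xi=x_{-\alpha}(-\xi)gx_{-\alpha}(\xi)$.
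\begin{enumerate}
\item There is $\eta\in k$, equal to $0$ if $\alpha$ is complex, such that $\pi(g_\xi)=n\alpha^\vee(q(\xi))$ whenever $q(\xi)=1+c\xi+\eta\xi^2$ is non-zero.
\item Let $\alpha$ be complex. If $c=0$, then $\s_\alpha^{-1}g\s_\alpha\in\s_\alpha^{-1}n\s_\alpha U$, and $a=b$ on the $\alpha$-line of $g$. If $c\neq0$, then $\s_\alpha^{-1}g\s_\alpha$ has position $s_\alpha\rho$, and $a\neq b$.
\end{enumerate}
\end{lemma}
\pf The group $n^{-1}X_{-\alpha}n$ equals $X_\alpha$ if $\alpha$ is real, and it lies in $P_\alpha^u$ if $\alpha$ is complex. So $g_\xi\in nx_\alpha(c+\eta\xi)x_{-\alpha}(\xi)P_\alpha^u$. A computation in $SL_2$ gives
$$x_\alpha(c')x_{-\alpha}(\xi)\in X_{-\alpha}\,\alpha^\vee(1+c'\xi)\,X_\alpha\qquad\mbox{if }1+c'\xi\neq0.$$
Since $nX_{-\alpha}n^{-1}\subset U$, the first statement follows. The second follows from $\s_\alpha^{-1}g\s_\alpha\in(\s_\alpha^{-1}n\s_\alpha)x_{-\alpha}(-c)P_\alpha^u$ and Lemma \ref{line}(b).\qed

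Let $\chi\in X^*(T)$ be fixed by $\rho$, and choose a lift $n_0$ of $\rho$. The function $f_\chi(g)=\chi(n_0^{-1}\pi(g))$ is regular on $B\rho B$ and invariant under conjugation by $B$. We say that $\chi$ is {\em constant on $C_\rho$} if $f_\chi$ is; this does not depend on $n_0$. In the situation of Lemma \ref{explicit} we have
\begin{equation}\label{unit}
f_\chi(g_\xi)=f_\chi(g)\,q(\xi)^{\langle\chi,\alpha^\vee\rangle}.
\end{equation}

\begin{lemma}\label{transport}
Let $\alpha$ be a complex descent of $\rho\in W_C$. Let $\chi$ be fixed by $\rho$ and constant on $C_\rho$, with $\langle\chi,\alpha^\vee\rangle\neq0$. Then:
\begin{enumerate}
\item $s_\alpha\rho\notin W_C$;
\item $\s_\alpha^{-1}(C\cap nU)\s_\alpha\subset\s_\alpha^{-1}n\s_\alpha U$ for every lift $n$ of $\rho$;
\item $s_\alpha\chi$ is constant on $C_{s_\alpha\rho s_\alpha}$.
\end{enumerate}
\end{lemma}
\pf By \eqref{unit}, $c=0$ for every lift $n$ and every $g\in C\cap nU$. This gives (2). An element of $C$ of position $s_\alpha\rho$ would give a line with $a\neq b$ and generic position $\rho$, so (1) holds.

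Every element of $C_{s_\alpha\rho s_\alpha}$ is $P_\alpha$-conjugate to some $g\in C\cap nU$, with $n$ a lift of $\rho$. The only point of position $s_\alpha\rho s_\alpha$ on the line of $g$ is $\s_\alpha B$. So the element is $B$-conjugate to $\s_\alpha^{-1}g\s_\alpha$, whose image under $\pi$ is $\s_\alpha^{-1}n\s_\alpha$. This gives (3).\qed

From now on $\sigma=\sigma_C$, the set of its imaginary roots is $\Pi$, and $L'=[L_\Pi,L_\Pi]$. We put
$$K=\{\alpha\in\Delta~|~s_\alpha\sigma\in W_C\},\qquad\Lambda=\{\chi\in\mathbb Z\Phi~|~\sigma\chi=\chi,\ \chi\perp K\}.$$
The roots in $K$ are descents, and $E_C=\im(1-\sigma)+\mathbb RK$. The roots orthogonal to $\Lambda$ are exactly the roots in $E_C$. Let $T_0$ be the identity component of $T^\sigma\cap\bigcap_{\alpha\in K}\ker\alpha$. It has codimension $\dim E_C$ in $T$.

\begin{lemma}\label{levi}
Let $n$ be a lift of $\sigma$ with $C\cap nU\neq\emptyset$. Then $L'$ centralizes $n$ and preserves $C\cap nU$. Moreover $\Pi\subset\Lambda$.
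\end{lemma}
\pf Let $\beta\in\Pi$ and $g=nx_\beta(c)u\in C$, with $u\in P_\beta^u$. Since $s_\beta\sigma>\sigma$, the position is $\sigma$ on the whole $\beta$-line of $g$. By Lemma \ref{line}(a), $nx_\beta(c)$ acts trivially on this line. As $n$ fixes the point $\s_\beta B$, we get $c=0$. Then $n$ acts trivially on the line, so it centralizes $X_\beta$ and $X_{-\beta}$. Since $G_\beta$ normalizes $P_\beta^u$, the first assertion follows.

Two lifts of $\sigma$ that centralize $G_\beta$ differ by an element of $\ker\beta$. So $\beta$ is constant on $C_\sigma$. By Lemma \ref{transport}(1), $\beta$ is orthogonal to the complex roots in $K$. It is orthogonal to the real ones because $\sigma\beta=\beta$.\qed

\begin{lemma}\label{constant}
Every $\chi\in\Lambda$ is constant on $C_\sigma$.
\end{lemma}
\pf We regard $f_\chi$ as a rational function on $C$. It suffices to show that it is invariant under each $P_\alpha$, because these groups and $B$ generate $G$. So we must check that $f_\chi$ is generically constant on the $\alpha$-line of each $g\in C\cap nU$, for each lift $n$ of $\sigma$.

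For $\alpha\in\Pi$ this follows from Lemma \ref{levi}. Every other simple root is a descent, by Lemma \ref{top}, and we use \eqref{unit}. If $\alpha$ is real or lies in $K$, the exponent is zero. Otherwise $c=\eta=0$ by Lemma \ref{explicit}, and $q=1$.\qed

The next proof conjugates $g$ by one simple reflection at a time. This device is used type by type in \cite[Section 5]{C3}.

\begin{proposition}\label{centralizer}
Let $n$ be a lift of $\sigma$. Then $T_0$ and $L'$ centralize every $g=nu\in C\cap nU$.
\end{proposition}
\pf For $\chi\in\Lambda$, let $Q_\chi$ be the parabolic subgroup generated by $T$ and the $X_\gamma$ with $(\chi,\gamma)\geq0$. We claim that $u\in Q_\chi$. By Lemma \ref{levi}, we may act on $\chi$ by $W_\Pi$ and conjugate $g$ accordingly. So we may assume that $(\chi,\beta)\geq0$ for all $\beta\in\Pi$.

Put $y_0=1$. As long as $\chi_j=y_j^{-1}\chi$ is not dominant, choose $\alpha\in\Delta$ with $(\chi_j,\alpha)<0$ and put $y_{j+1}=y_js_\alpha$. By induction, every positive root made negative by $y_j^{-1}$ has negative product with $\chi$, and $\gamma=y_j\alpha$ is positive. The length increases at each step, so the process stops at some $y$ with $y^{-1}\chi$ dominant.

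At each step, $\alpha$ is a complex descent of $\sigma_j=y_j^{-1}\sigma y_j$. Indeed, $(\chi,\gamma)<0$, so $\gamma\notin\Phi_\Pi$. By Lemma \ref{top}, the roots $-\sigma^{\pm1}\gamma$ are positive. They have positive product with $\chi$, so $y_j^{-1}$ keeps them positive. This means that $\sigma_j^{\pm1}\alpha<0$. The root $\alpha$ is not real, because it is not orthogonal to the fixed vector $\chi_j$.

Starting from Lemma \ref{constant}, we may thus apply Lemma \ref{transport} at every step. Let $\dot y$ be the product of the elements $\s_\alpha$ that were used. We obtain $\dot y^{-1}g\dot y\in\dot y^{-1}n\dot yU$. Hence $\dot y^{-1}u\dot y\in U\subset Q_{y^{-1}\chi}$, and the claim is proved.

Now choose $\chi\in\Lambda$ orthogonal only to the roots in $E_C$. Then $u$ lies in the Levi subgroup $Q_\chi\cap Q_{-\chi}$, all of whose roots are trivial on $T_0$. So $T_0$ centralizes both $u$ and $n$.

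Finally, $T_0$ contains $\beta^\vee(k^*)$ for every $\beta\in\Pi$, because $\Pi\subset\Lambda$. The kernel of the action of $L'$ on $C\cap nU$ is therefore a normal subgroup containing a maximal torus of $L'$. So it is all of $L'$.\qed

Theorem D is contained in the following statement.

\begin{theorem}
For $g$ in a dense open subset of $C$, the group $B_g^\circ$ is conjugate to $T_0U_\Pi$, and
$$\dim U\cdot g=\ell(w_C),\qquad\dim B\cdot g=\ell(w_C)+\dim E_C.$$
\end{theorem}
\pf Let $\alpha\in K$ be complex. The elements of $C_\sigma$ whose $\alpha$-line has $a=b$ are those lying in the closed set $P_\alpha\cdot(C\cap\overline{Bs_\alpha\sigma s_\alpha B})$. They form a proper subset, because $s_\alpha\sigma\in W_C$. Let $g\in C_\sigma$ lie outside these finitely many subsets. After conjugating by $U$, we may assume $g=nu$ with $n$ a lift of $\sigma$ and $u\in U$.

By Lemma \ref{top}, $U\cap nUn^{-1}=U_\Pi$. Lemma \ref{orbit} and Proposition \ref{centralizer} then give
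$$U_g=U_\Pi,\qquad B_g=T_gU_\Pi,\qquad T_0\subset T_g\subset T^\sigma.$$
The group $T_g$ commutes with $u$. For complex $\alpha\in K$, the $\alpha$-coordinate of $u$ is non-zero by Lemma \ref{explicit}(2), so $\alpha$ is trivial on $T_g$. The real roots in $K$ are trivial on $(T^\sigma)^\circ$. Hence $T_g^\circ=T_0$. The dimensions follow, since $\dim U-\dim U_\Pi=\ell(w_C)$.\qed

\begin{remark}{\rm Theorem D reads the rank of $C$ from the cells alone, but its formula for the complexity also involves $\dim C$. We have not shown that $W_C$ determines $\dim C$ when $C$ is not spherical. For $\theta=1$, the relation between the dimension of a class and the cells it meets is the subject of \cite[Section 5]{L}.}
\end{remark}

\end{document}
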